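\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\av}{av}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Ranks of Local Operators on Qubits and Qudits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cL_d$ be the space of $d$-local operators on $(\CC^q)^{\otimes n}$. We show that a nonzero element of $\cL_d$ has rank at least $q^{n-d}$. This is the sharp form of the quantum Schwartz--Zippel lemma of Montanaro and Osborne, who proved the bound $e^{-2d}2^n$ for qubits and conjectured that it could be improved. We classify all operators attaining the bound, determine the next possible rank, and find the threshold below which an operator can involve only boundedly many sites. We also determine how many local operators can annihilate a subspace of given dimension in a system of qubits. Finally, we prove Harper's isoperimetric inequality for such subspaces, and we show that in the dimension of a Hamming ball the only minimizers are balls around product states.
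\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Fix integers $q\geq 2$ and $1\leq d\leq n$, and let $V=(\CC^q)^{\otimes n}$. We index the tensor factors, or \emph{sites}, by $[n]=\{1,\ldots,n\}$, and write $V_S$ for the product of the factors in $S\subseteq[n]$. The splitting $\End(\CC^q)=\CC I\oplus\fsl_q$ gives every operator on $V$ a unique expansion
$$
f=\sum_{S\subseteq [n]} f_S\otimes I_{[n]\setminus S},\qquad f_S\in \fsl_q^{\otimes S}.
$$
Call $S$ a \emph{support} of $f$ if $f_S\neq0$. The \emph{degree} of $f$ is the largest size of a support, and $f$ \emph{involves} a site if some support contains it. The operators of degree at most $d$ form a vector space $\cL_d$, spanned by the operators that act on at most $d$ sites. Its Hermitian elements are the $d$-local Hamiltonians. This paper is about the kernels and images of elements of $\cL_d$.

Two problems lead us here. The first concerns a single operator. For $q=2$, the diagonal elements of $\cL_d$ are the polynomials of degree at most $d$ on $\{0,1\}^n$, and the Schwartz--Zippel lemma for the cube says that a nonzero one has rank at least $2^{n-d}$; see e.g.~\cite{NS}. Montanaro and Osborne \cite[Corollary 52]{MO} proved that a nonzero $d$-local Hamiltonian on $n$ qubits has rank at least $e^{-2d}2^n\approx 2^{n-2.89d}$, and conjectured that this can be improved. Equivalently, one asks how degenerate an energy level of a nonscalar local Hamiltonian can be, and which Hamiltonians are the most degenerate.

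The second problem concerns subspaces. If $K\subseteq V$ is spanned by a set of standard basis vectors, then $\cL_dK$ is spanned by the Hamming neighborhood of that set of radius $d$. For an arbitrary $K$, the space $\cL_dK$ is the span of all states produced from $K$ by $d$ errors. We would like to know whether entanglement can make this neighborhood smaller than it is for any set.

We state our answers to the first problem in \S\ref{subsec:ops} and to the second in \S\ref{subsec:spaces}.

\subsection{Operators of small rank}\label{subsec:ops}
The classification for qubits needs one construction. Let $\omega(x,y)=x_0y_1-x_1y_0$ be the standard alternating form on $\CC^2$, and write $\omega$ also for its tensor power on $V_C$, where $C$ is a nonempty set of sites. For linearly independent $\psi,\phi\in V_C$, define an operator of rank two on $V_C$ by
\begin{equation}\label{eq:wedge}
(\psi\wedge\phi)(x)=\omega(\phi,x)\,\psi-\omega(\psi,x)\,\phi .
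\end{equation}
We call it a \emph{wedge}. On a single site, a wedge is a multiple of the identity.

\begin{theorem}\label{thm:min}
Let $f\in\cL_d$ be nonzero.
\begin{enumerate}[(a)]
\item We have $\rank f\geq q^{n-d}$.
\item If $q\geq3$, equality holds if and only if $f=f_0\otimes I$, where $f_0$ is an operator of rank one on $d$ of the sites.
\item If $q=2$, equality holds if and only if
$$f=f_0\otimes f_1\otimes\cdots\otimes f_{n-d}$$
for a partition $[n]=C_0\sqcup C_1\sqcup\cdots\sqcup C_{n-d}$ in which only $C_0$ may be empty, where $f_0$ has rank one on $V_{C_0}$ and $f_j$ is a wedge on $V_{C_j}$ for $j\geq 1$. In particular, such an $f$ involves at most $2d$ sites.
\end{enumerate}
\end{theorem}

\noindent Part (a) has a very short proof, given in \S\ref{subsec:contract}. Parts (b) and (c) are proved in Section~\ref{sec:min}, where we also identify the Hamiltonians with the largest ground spaces (Corollary~\ref{cor:psd}).

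Our next theorem describes the ranks above the minimum.

\begin{theorem}\label{thm:next}
Let $f\in\cL_d$ be nonzero.
\begin{enumerate}[(a)]
\item If $\rank f>q^{n-d}$, then
$$
\rank f\geq \tfrac54\, 2^{n-d}\quad\text{for } q=2,\qquad
\rank f\geq \left(2-\tfrac2q\right)q^{n-d}\quad\text{for } q\geq3 .
$$
Both bounds are attained whenever $n\geq d+2$.
\item If $\rank f\leq(q-\delta)q^{n-d}$ with $\delta>0$, then the number of sites that $f$ involves is bounded in terms of $q$, $d$ and $\delta$. There is no such bound under the weaker hypothesis $\rank f<q^{n-d+1}$.
\end{enumerate}
\end{theorem}

\noindent The proof is in Section~\ref{sec:next}. Table~\ref{table:ranks} collects the numerical content of the two theorems.

\begin{table}[ht]
\begin{tabular}{l c c}
\hline
 & $q=2$ & $q\geq3$\\
\hline
Smallest nonzero rank & $1$ & $1$\\
Next rank & $5/4$ & $2-2/q$\\
Threshold for involving boundedly many sites & $2$ & $q$\\
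\hline
\end{tabular}
\vspace{.3cm}
\caption{Ranks in $\cL_d$ for $n\geq d+2$, in units of $q^{n-d}$}\label{table:ranks}
\end{table}

\subsection{Subspaces}\label{subsec:spaces}
Now let $q=2$, and index the standard basis of $V$ by the subsets of $[n]$. Theorem~\ref{thm:min}(a) says that no nonzero element of $\cL_d$ annihilates a subspace of dimension greater than $2^n-2^{n-d}$. We can give the sharp statement in every dimension. Write $s_q(j)$ for the sum of the digits of $j$ in base $q$, and put
$$
\beta(n,t)=\sum_{0\leq j\leq t}\binom nj,\qquad w(b)=2^b\beta(n-b,d-b).
$$

\begin{theorem}\label{thm:ann}
Let $q=2$ and let $K\subseteq V$ have dimension $r$. The operators in $\cL_d$ that annihilate $K$ form a subspace of codimension at least
$\sum_{j=0}^{r-1}w(s_2(j))$.
This bound is attained for every $r$.
\end{theorem}

For a family $D$ of subsets of $[n]$, let $N^d(D)$ consist of the sets within Hamming distance $d$ of some member of $D$. Order all subsets by size, and lexicographically within each size, and let $I_r$ be the first $r$ of them.

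\begin{theorem}\label{thm:harper}
Let $q=2$ and let $K\subseteq V$ have dimension $r$.
\begin{enumerate}[(a)]
\item We have $\dim\cL_dK\geq|N^d(I_r)|$, and this bound is attained for every $r$.
\item Suppose $r=\beta(n,t)$ with $0\leq t\leq n-2$. Then $\dim \cL_1K=\beta(n,t+1)$ if and only if $K=\cL_t\psi$ for a nonzero product vector $\psi=\psi_1\otimes\cdots\otimes\psi_n$.
\end{enumerate}
\end{theorem}

\noindent Both theorems are proved in Section~\ref{sec:spaces}.

\subsection{Related work and organization}
The bound of Montanaro and Osborne comes from hypercontractivity; see also \cite[Corollary 16]{Mon}. Beigi \cite{Bei} later derived another quantum Schwartz--Zippel lemma from an improved hypercontractive inequality. To our knowledge, the bound $2^{n-d}$ had not been obtained. Our proof of Theorem~\ref{thm:min}(a) is an operator version of the standard argument for polynomials, which restricts to the variables of a maximal monomial.

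Wedges on an odd number of qubits are familiar in another guise. An equal mixture of a pure state with its time reversal has no full-weight correlations \cite{Sch,Tran}. Theorem~\ref{thm:min}(c) includes a converse to this observation.

Theorem~\ref{thm:ann} is an analogue of Wei's theorem on the generalized weights of Reed--Muller codes \cite{Wei}, and Theorem~\ref{thm:harper} extends Harper's theorem \cite{Har}. We do not reprove the underlying inequalities for sets. We quote them in Theorem~\ref{thm:classical} and reduce to them by Borel's fixed point theorem. Reductions of this kind have been used for spaces of nilpotent elements \cite{DKK} and for intersecting families \cite{Woo}, and Gromov \cite{Gro} used leading terms to prove linear isoperimetric inequalities. For Theorem~\ref{thm:harper}(b), we locate a fixed point on every component of a parameter space and bound the tangent space there, as Chan and Ilten \cite{CI} do for Fano schemes.

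Section~\ref{sec:tools} introduces our two tools, contractions and fixed points. Sections~\ref{sec:min} and~\ref{sec:next} treat single operators, and Section~\ref{sec:spaces} treats subspaces. Section~\ref{sec:questions} compares qubits with qudits and lists some problems that we leave open.

\section{Contractions and fixed points}\label{sec:tools}

\subsection{Contractions}\label{subsec:contract}
Let $S\subseteq[n]$ have complement $T$. Given covectors $u=(u_i)_{i\in S}$ and vectors $v=(v_i)_{i\in S}$ of $\CC^q$, define the \emph{contraction}
$$
f[u,v]=\Big(\bigotimes_{i\in S}u_i\otimes I_T\Big)\, f\,\Big(\bigotimes_{i\in S}v_i\otimes I_T\Big)\in\End(V_T).
$$
Its rank is at most that of $f$. Let $Y_S$ be the variety of pairs $(u,v)$ with $v_i\neq 0$ and $u_i(v_i)=0$ for all $i\in S$. It is a vector bundle over the space of tuples $v$, and so it is irreducible.

\begin{lemma}\label{lem:contract}
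Let $f\in\cL_d$.
\begin{enumerate}[(i)]
\item If $u_i(v_i)=0$ for $k$ of the sites $i\in S$, then $f[u,v]$ has degree at most $d-k$.
\item If $S$ is maximal under inclusion among the supports of $f$, then on $Y_S$ we have $f[u,v]=\kappa_S(u,v)I_T$ for a polynomial function $\kappa_S$ that is not identically zero. In particular, $\rank f\geq q^{n-|S|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $u_i(v_i)=0$, the contraction kills every term of $f$ whose support omits $i$. This proves (i). In (ii), only the term with support $S$ survives, and
$\kappa_S=\operatorname{tr}\big(f_S\cdot\bigotimes_i v_iu_i\big)$.
The traceless matrices of rank one span $\fsl_q$, and the trace form on $\fsl_q$ is nondegenerate. Hence $\kappa_S$ does not vanish identically on $Y_S$.
\end{proof}

\noindent Theorem~\ref{thm:min}(a) follows at once from (ii).

\subsection{Fixed points}
The group $G=\GL_q^n$ acts on $V$, and conjugation by $G$ preserves each $\cL_d$. Write $e_a$ for the standard basis vectors of $V$, where $a\in Q=\{0,\ldots,q-1\}^n$. We order $Q$ coordinatewise and call $|a|=\sum a_i$ the \emph{height} of $a$. For $D\subseteq Q$, let $\langle D\rangle$ be the span of the $e_a$ with $a\in D$. Let $V_{\leq t}$ be the span of the $e_a$ of height at most $t$.

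\begin{prop}\label{prop:fixed}
Let $Z$ be a closed $G$-stable subset of a product of Grassmannians of $V$. Every irreducible component of $Z$ is $G$-stable and contains a point $(\langle D_1\rangle,\langle D_2\rangle,\ldots)$ in which all the $D_j$ are downsets of $Q$. It also contains such a point in which all the $D_j$ are upsets.
\end{prop}
\begin{proof}
The components are $G$-stable because $G$ is connected. By Borel's fixed point theorem \cite[Theorem 10.4]{Bor}, each contains a point fixed by all tuples of invertible upper triangular matrices. The diagonal torus acts on the $e_a$ with distinct weights, so a fixed subspace has the form $\langle D\rangle$. Invariance under the upper triangular elementary matrices says that $D$ is a downset. Lower triangular matrices give upsets.
\end{proof}

At the fixed points we will use three known inequalities.

\begin{theorem}\label{thm:classical}
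Let $D\subseteq Q$ have $r$ elements.
\begin{enumerate}[(i)]
\item {\rm(Lindsey \cite{Lin})} At most $\sum_{j<r}s_q(j)$ unordered pairs of elements of $D$ differ in exactly one coordinate.
\item {\rm(Ahlswede--Katona \cite{AK})} If $q=2$, $D$ is a downset and $w$ is any nonincreasing function, then $\sum_{a\in D}w(|a|)\geq\sum_{j<r}w(s_2(j))$.
\item {\rm(Harper \cite{Har})} If $q=2$, then $|N^d(D)|\geq|N^d(I_r)|$.
\end{enumerate}
\end{theorem}

\section{Operators of minimal rank}\label{sec:min}
In this section we classify the cases of equality in Theorem~\ref{thm:min}. The arguments for $q\geq3$ and $q=2$ begin in the same way.

The case $d=n$ is trivial, so let $d<n$, and suppose that $f\in\cL_d$ has rank $q^{n-d}$. By Lemma~\ref{lem:contract}, $f$ has a support $S$ of size $d$. Let $T$ be its complement. Since $\rank f=\dim V_T$, we may factor $f$ as
$$V\xrightarrow{\ \Phi\ }V_T\xrightarrow{\ \Psi\ }V.$$
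Contracting the sites in $S$ gives square matrices $\Psi(u)$ and $\Phi(v)$, multilinear in $u$ and in $v$ respectively, with $f[u,v]=\Psi(u)\Phi(v)$. Writing $\kappa=\kappa_S$, we have
\begin{equation}\label{eq:factor}
\Psi(u)\Phi(v)=\kappa(u,v)I_T\qquad\text{for }(u,v)\in Y_S.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:min}(b)]
The triples $(u,u',v)$ with $(u,v),(u',v)\in Y_S$ form an irreducible variety, on a dense open subset of which $\kappa(u,v)\kappa(u',v)\neq0$. There $\Psi(u)$ and $\Psi(u')$ are both nonzero multiples of $\Phi(v)^{-1}$. Since $q\geq3$, any two covectors kill a common nonzero vector, so this variety surjects onto the space of pairs $(u,u')$. Thus $\Psi(u)$ and $\Psi(u')$ are invertible and proportional for general $u$ and $u'$.

It follows that $\Psi(u)=\lambda(u)\Psi_0$ for a constant invertible matrix $\Psi_0$ and a multilinear form $\lambda$. By \eqref{eq:factor}, $\Phi(v)=\mu(v)\Psi_0^{-1}$ for a multilinear form $\mu$. Hence $f[u,v]=\lambda(u)\mu(v)I_T$ for all $u$ and $v$, which is the desired form. The converse is clear.
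\end{proof}

For qubits, $u_i$ determines $v_i$ up to a scalar, and $\Psi$ is no longer forced to be constant up to scale. We will see that it satisfies a differential equation instead. Put
$$u(z)=(z,\,-1),\qquad v(y)=(1,\,y)^{\mathsf T},\qquad\text{so that}\quad u(z)v(y)=z-y.$$
The \emph{symbol} of an operator on $V_C$ is the scalar obtained by contracting every site $i\in C$ with $u(z_i)$ and $v(y_i)$. This identifies operators with the polynomials in the $z_i$ and $y_i$ that are \emph{multiaffine}, meaning of degree at most one in each variable. Tensor products become products of symbols, and operators of rank one have symbols $\lambda(z)\mu(y)$. Since $\omega(x,v(y))=u(y)x$, the symbols of wedges are exactly the polynomials
\begin{equation}\label{eq:symbol}
p(z)p'(y)-p'(z)p(y)
\end{equation}
with $p$ and $p'$ multiaffine and linearly independent.

\begin{proof}[Proof of Theorem~\ref{thm:min}(c)]
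The polynomial \eqref{eq:symbol} vanishes for $z=y$. By Lemma~\ref{lem:contract}(ii), a wedge on $V_C$ therefore has degree at most $|C|-1$. So every tensor product in the statement has degree at most $d$, and its rank is $2^{n-d}$.

Conversely, let $f$ have rank $2^{n-d}$. Substituting $u(z_i)$ and $v(y_i)$ for $i\in S$, we regard $\Psi(z)$ and $\Phi(y)$ as matrices of multiaffine polynomials on $\CC^S$. Equation \eqref{eq:factor} reads $\Psi(z)\Phi(z)=\kappa(z)I_T$, where $\kappa$ is a nonzero polynomial.

If $z$ and $y$ differ in only one coordinate, then $\Psi(z)\Phi(y)$ has degree at most one by Lemma~\ref{lem:contract}(i). Hence, wherever $\kappa(z)\neq0$, the operators
$$
\frac{\partial\Psi}{\partial z_i}(z)\,\Psi(z)^{-1}=\kappa(z)^{-1}\,\frac{\partial\Psi}{\partial z_i}(z)\,\Phi(z)
$$
have degree at most one. The operators of degree at most one on $V_T$ form the Lie algebra of the closed subgroup
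$$H=\Big\{\bigotimes_{j\in T}g_j : g_j\in\GL_2\Big\}\subseteq \GL(V_T).$$
So the map $z\mapsto H\Psi(z)$ to the coset space has zero derivative, and it is constant on the connected set $\{\kappa\neq0\}$. After replacing $\Psi$ and $\Phi$ by $\Psi M$ and $M^{-1}\Phi$ for a constant matrix $M$, we may assume that $\Psi(z)\in H$ on this set.

As an element of $\End(\CC^2)^{\otimes T}$ with polynomial coefficients, $\Psi$ now satisfies the quadratic equations of the Segre variety. It is therefore a decomposable tensor over the field $\CC(z)$. Scale each factor to be a polynomial matrix $G_j$ whose entries have no common divisor. Since $\Phi=\kappa\Psi^{-1}$, we obtain
\begin{equation}\label{eq:split}
\Psi=\lambda\bigotimes_{j\in T}G_j,\qquad \Phi=\mu\bigotimes_{j\in T}\adj G_j
\end{equation}
for rational functions $\lambda$ and $\mu$. The entries of $\adj G_j$ are those of $G_j$ up to sign. By Gauss's lemma, the entries of each tensor product in \eqref{eq:split} have no common divisor, so $\lambda$ and $\mu$ are polynomials.

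The degree of a matrix in $z_i$, meaning the largest degree of an entry, is additive under tensor products. Since $\Psi$ and $\Phi$ are multiaffine, so are $\lambda$, $\mu$ and the $G_j$. Moreover, the sets $S_j\subseteq S$ of variables occurring in the $G_j$ are pairwise disjoint, and $\lambda$ and $\mu$ use only the variables in $C_0=S\setminus\bigcup S_j$.

Let $(p_j',p_j)$ be the row vector $u(z_j)G_j(z)$. Its entries are multiaffine in the variables indexed by $S_j\cup\{j\}$, and a direct calculation gives
$\adj G_j(y)\,v(y_j)=(-p_j(y),p_j'(y))^{\mathsf T}$.
The symbol of $f$ is therefore
$$
\lambda(z)\mu(y)\prod_{j\in T}\big(p_j(z)p_j'(y)-p_j'(z)p_j(y)\big).
$$
No factor is zero, since $f\neq 0$. This is the required decomposition, with blocks $C_0$ and the $n-d$ sets $S_j\cup\{j\}$.

Finally, $f$ does not involve a site that forms a block $C_j$ by itself with $j\geq 1$. The other blocks with $j\geq1$ satisfy $|C_j|\leq2(|C_j|-1)$. As $|C_0|+\sum_{j\geq1}(|C_j|-1)=d$, at most $2d$ sites are involved.
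\end{proof}

Subtracting the ground energy from a nonscalar Hamiltonian leaves a nonzero positive semidefinite operator. So a ground space has dimension at most $q^n-q^{n-d}$, and we can say when this is attained by qubits. Let $\Theta$ be \emph{time reversal} on $V_C$, the antiunitary map defined by $\langle\Theta\psi|x\rangle=\omega(\psi,x)$. If $|C|$ is odd, then $\Theta^2=-1$ and $\Theta\psi\perp\psi$. The plane spanned by a nonzero $\psi$ and $\Theta\psi$ is then called a \emph{Kramers doublet}.

\begin{cor}\label{cor:psd}
Let $q=2$. The positive semidefinite elements of $\cL_d$ of rank $2^{n-d}$ are exactly the positive multiples of the orthogonal projections onto the spaces
$W_0\otimes W_1\otimes\cdots\otimes W_{n-d}$,
where $[n]=C_0\sqcup\cdots\sqcup C_{n-d}$, the space $W_0\subseteq V_{C_0}$ is a line, and for $j\geq1$ the block $C_j$ has odd size and $W_j\subseteq V_{C_j}$ is a Kramers doublet.
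\end{cor}
\begin{proof}
We have $\psi\wedge\phi=|\psi\rangle\langle\Theta\phi|-|\phi\rangle\langle\Theta\psi|$. For a unit vector $\psi$ on an odd block, $-\psi\wedge\Theta\psi$ is thus the projection onto its doublet. So the listed operators lie in $\cL_d$.

Conversely, let $f=\bigotimes f_j$ be as in Theorem~\ref{thm:min}(c) and positive semidefinite. Every $f_j$ has nonzero trace, and taking partial traces shows that it is a multiple of a positive semidefinite operator. The trace of $\psi\wedge\phi$ is $\omega(\phi,\psi)-\omega(\psi,\phi)$, which vanishes on a block of even size. Hence $|C_j|$ is odd for $j\geq1$. The image $W_j$ of $f_j$ equals the image $\Theta W_j$ of its adjoint, so it is a Kramers doublet. A wedge is determined up to a scalar by its image, and the claim follows.
\end{proof}

\begin{ex}\label{ex:small}
Let $P_i$ be the projection $|1\rangle\langle1|$ at site $i$. On two qubits, $P_1-P_2=|01\rangle\wedge|10\rangle$. Thus $\prod_{j=1}^d(P_{2j-1}-P_{2j})$ has minimal rank and involves exactly $2d$ sites. The projection onto the five-qubit code has degree $4$ and rank $2$, so it is minimal as well.

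For another example take $d=n-1$ with $n$ even. By Corollary~\ref{cor:psd}, a state of rank two with no $n$-party correlations has a pure tensor factor on a nonempty proper subset of the qubits. So a genuinely entangled pure state of an even number of qubits has no pure state with the opposite $n$-party correlations. Compare the conjecture on anti-states in \cite{Tran}.
\end{ex}

\section{Ranks above the minimum}\label{sec:next}

\subsection{The second rank}
We first obtain a numerical restriction on all ranks, by moving the kernel and image of $f$ to a fixed point together.

\begin{prop}\label{prop:digits}
If $f\in\cL_d$ has rank $r\geq1$, then
$$\frac1r\sum_{j=0}^{r-1}s_q(j)\geq\frac{(n-d)(q-1)}2 .$$
\end{prop}
\begin{proof}
Put $h=d(q-1)$. Every element of $\cL_d$ maps $V_{\leq t}$ into $V_{\leq t+h}$. Applying this to the conjugates of $f$, we see that $(K,R)=(\ker f,\im f)$ satisfies
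\begin{equation}\label{eq:closed}
\dim(gK\cap V_{\leq t})+\dim(gR\cap V_{\leq t+h})\geq\dim V_{\leq t}
\end{equation}
for all $t$ and all $g\in G$. These conditions define a closed $G$-stable subset of $\Gr(q^n-r,V)\times\Gr(r,V)$. By Proposition~\ref{prop:fixed}, it contains a point $(\langle Q\setminus D\rangle,\langle U\rangle)$, where $D$ is a downset, $U$ is an upset, and $|D|=|U|=r$. For $g=1$, \eqref{eq:closed} becomes
$$\#\{a\in U:|a|\leq t+h\}\geq\#\{a\in D:|a|\leq t\}\qquad\text{for all }t.$$
Writing $\av$ for average height, we get $\av U\leq\av D+h$. The reflection $a_i\mapsto q-1-a_i$ carries $U$ to a downset $D'$ with $\av D'=n(q-1)-\av U$. Hence
$$\av D+\av D'\geq(n-d)(q-1).$$
In a downset, the number of pairs differing in exactly one coordinate is the sum of the heights. Now apply Theorem~\ref{thm:classical}(i) to $D$ and to $D'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:next}(a)]
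Put $k=n-d$ and $\rank f=q^k+M$ with $M\geq1$. Let $M_0=2^{k-2}$ if $q=2$, and $M_0=(q-2)q^{k-1}$ if $q\geq3$. We must show that $M\geq M_0$, so suppose that $M<M_0$. Then $M_0>1$, which forces $M_0$ to be an integer. Since $s_q(q^k+j)=1+s_q(j)$ for $j<M$, Proposition~\ref{prop:digits} gives
\begin{equation}\label{eq:mean}
\frac1M\sum_{j=0}^{M-1}s_q(j)\geq\frac{k(q-1)}2-1 .
\end{equation}
The digit strings of $0,\ldots,M_0-1$ form a box, that is, a product of intervals, whose average height is the right side of \eqref{eq:mean}. Those of $0,\ldots,M-1$ form a nonempty proper downset of this box. Such a downset has strictly smaller average height than the box: it meets each coordinate line in an initial segment, and at least one of these segments is neither empty nor the whole line. This contradicts \eqref{eq:mean}.

With $P_i$ as in Example~\ref{ex:small}, the bounds are attained by
$(P_1+P_2+P_3-I)P_4\cdots P_{d+2}$ for $q=2$, and by $(P_1-P_2)P_3\cdots P_{d+1}$ for $q\geq3$.
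\end{proof}

\subsection{Operators involving many sites}
Let $x_i$ be the operator $|q-1\rangle\langle0|$ at site $i$, and put $x^S=\prod_{i\in S}x_i$. By a \emph{form} of degree $d$ we mean an operator $F=\sum_{|S|=d}c_Sx^S$. We will deduce Theorem~\ref{thm:next}(b) from its special case for forms, which we prove afterwards.

\begin{lemma}\label{lem:forms}
Fix $q$ and $\delta>0$. For each $d\geq0$ there is a number $J_d$ such that, for every $n$, a form of degree $d$ involving at least $J_d$ sites has rank greater than $(q-\delta)q^{n-d}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:next}(b)]
Since $\rank f<q^{n-d+1}$, Lemma~\ref{lem:contract}(ii) shows that every maximal support of $f$ has size $d$. So each site involved in $f$ lies in a support of size $d$. Choose a general point $(u,v)\in Y_{[n]}$, so that $\kappa_S(u,v)\neq0$ for all these supports. After conjugating by $G$, we may assume that $v_i=|0\rangle$ and $u_i=\langle q-1|$ for all $i$.

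Let $\tau_t\in G$ multiply $e_a$ by $t^{|a|}$. As $t\to\infty$, the operator $t^{-d(q-1)}\tau_tf\tau_t^{-1}$ tends to the part of $f$ that raises height by $d(q-1)$. This is the form $F=\sum_S\kappa_S(u,v)x^S$, where $S$ runs over the supports of size $d$. It involves the same sites as $f$, and $\rank F\leq\rank f$ because rank cannot increase in a limit. By Lemma~\ref{lem:forms}, fewer than $J_d$ sites are involved.

For the last assertion, $(P_1+\cdots+P_m)P_{m+1}\cdots P_{m+d-1}$ has rank less than $q^{n-d+1}$ for every $m\leq n-d+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forms}]
Conjugation by the diagonal torus rescales the $x_i$ independently. Passing to a limit, we may discard all monomials containing a given $x_i$, or all monomials omitting it, without increasing the rank.

We use induction on $d$. The case $d=0$ is vacuous with $J_0=1$. Let $d\geq1$, and let $x_iF_i$ be the sum of the terms of $F$ that contain $x_i$. The rank of $x_iF_i$ equals the rank of $F_i$ on the other $n-1$ sites. So we are done if some $F_i$ involves at least $J_{d-1}$ sites.

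Otherwise, join two sites by an edge if they occur together in a monomial of $F$. All degrees in this graph are less than $J_{d-1}$. If $F$ involves at least $mJ_{d-1}^3$ sites, we can choose $m$ of them at mutual distance at least $4$, and then supports $S_1,\ldots,S_m$ containing them. These supports are disjoint and no edge joins two of them, so they are the only supports inside their union. Discarding all other variables leaves
$$F'=c_1x^{S_1}+\cdots+c_mx^{S_m},\qquad c_j\neq0 .$$

On $V_{S_j}$, the operator $c_jx^{S_j}$ has rank one and square zero. It is therefore the raising operator of an $\fsl_2$-module that is the sum of $\CC^2$ and $q^d-2$ trivial modules. So $F'$ is the raising operator of a direct sum of modules $(\CC^2)^{\otimes k}$. Weighted by dimension, $k$ has the binomial distribution with $m$ trials and success probability $2q^{-d}$. On $(\CC^2)^{\otimes k}$, the kernel of the raising operator has dimension $\binom k{\lfloor k/2\rfloor}=o(2^k)$. Hence $q^{-n}\rank F'\to1$ as $m\to\infty$. Since $(q-\delta)q^{-d}<1$, we may take $J_d=mJ_{d-1}^3$ for an $m$ depending only on $q$, $d$ and $\delta$.
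\end{proof}

\section{Annihilators and isoperimetry}\label{sec:spaces}
Throughout this section $q=2$, and we identify $Q$ with the set of subsets of $[n]$. Thus $x_ie_A=e_{A\cup\{i\}}$ if $i\notin A$, and $x_ie_A=0$ otherwise. Let $\partial_i$ be the transpose of $x_i$.

\subsection{The two inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:ann}]
The codimension in question is the rank of the restriction map $\cL_d\to\Hom(K,V)$. The subspaces for which this rank is smallest form a closed $G$-stable subset of $\Gr(r,V)$. By Proposition~\ref{prop:fixed}, we may assume that $K=\langle D\rangle$ for a downset $D$.

The operators $x^A\partial^B$ with $|A\cup B|\leq d$ form a basis of $\cL_d$. Those with $B\notin D$ annihilate $K$. Those with $B\in D$ have linearly independent restrictions to $K$. To see this, suppose that a nontrivial combination with coefficients $c_{A,B}$ annihilates $K$, and let $B$ be minimal among the sets that occur in it. Applying the combination to $e_B$ gives $\sum_Ac_{A,B}e_A=0$, a contradiction.

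For a fixed $B$, there are $w(|B|)$ sets $A$ with $|A\cup B|\leq d$. This shows both that $w$ is nonincreasing and that the restriction map has rank $\sum_{B\in D}w(|B|)$. Theorem~\ref{thm:classical}(ii) gives the bound. It is attained by the downset of binary expansions of $0,\ldots,r-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harper}(a)]
The minimizers of $\dim\cL_dK$ again form a closed $G$-stable subset of $\Gr(r,V)$, so one of them has the form $\langle D\rangle$. Since $\cL_d\langle D\rangle=\langle N^d(D)\rangle$, the bound follows from Theorem~\ref{thm:classical}(iii). It is attained by $\langle I_r\rangle$.
\end{proof}

\subsection{Uniqueness of balls}
Fix $0\leq t\leq n-2$, and let
$$Z\subseteq\Gr(\beta(n,t),V)\times\Gr(\beta(n,t+1),V)$$
be the closed subscheme of pairs $(K,L)$ with $\cL_1K\subseteq L$. It is $G$-stable and contains the point $o=(V_{\leq t},V_{\leq t+1})$. We need to know the fixed points of $Z$ and its tangent space at $o$. The first lemma below is a special case of the known uniqueness in Harper's theorem (see e.g.~\cite{Raty}); we include a proof.

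\begin{lemma}\label{lem:ball}
If $D$ is a downset with $|D|=\beta(n,t)$ and $|N^1(D)|\leq\beta(n,t+1)$, then $D$ consists of the sets of size at most $t$.
\end{lemma}

\begin{lemma}\label{lem:tangent}
We have $\dim T_oZ\leq n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:harper}(b)]
By Proposition~\ref{prop:fixed} and Lemma~\ref{lem:ball}, every irreducible component of $Z$ contains $o$, and hence the orbit $G\cdot o$. The stabilizer of $o$ contains the upper triangular subgroup of $G$ and contains no factor $\GL_2$. So this orbit is a closed subvariety isomorphic to $(\PP^1)^n$. By Lemma~\ref{lem:tangent}, every component has dimension at most $n$ and therefore equals the orbit. The minimizers are thus the spaces $gV_{\leq t}=g\cL_te_\emptyset=\cL_t\,ge_\emptyset$, and $ge_\emptyset$ runs over all nonzero product vectors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
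We may assume that $t\geq1$. Suppose $D$ is not the ball. Then $\sum_{A\in D}|A|$ is larger than it is for the ball, so some $i$ lies in more than $\beta(n-1,t-1)$ members of $D$. In the cube on $[n]\setminus\{i\}$, put
$$D_0=\{A: A\in D\},\qquad D_1=\{A: A\cup\{i\}\in D\}\subseteq D_0.$$
Write $|D_j|=\beta(n-1,t-1)+m_j$. Then $m_0\geq m_1>0$ and $m_0+m_1=\binom{n-1}t$.

In this smaller cube, Harper's initial segment of size $|D_j|$ is the ball of radius $t-1$ together with $m_j$ sets of size $t$. The inclusion graph between the sets of sizes $t$ and $t+1$ is connected and biregular. So a nonempty proper subfamily of the first level is adjacent to a strictly larger proportion of the second. Theorem~\ref{thm:classical}(iii) now gives
$$|N^1(D_j)|>\beta(n-1,t)+m_j\binom{n-1}{t+1}\Big/\binom{n-1}t .$$
Adding the two inequalities, we find
$|N^1(D)|\geq|N^1(D_0)|+|N^1(D_1)|>\beta(n,t+1)$, contrary to the hypothesis.
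\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
Write $o=(K,L)$. A tangent vector is a pair of linear maps $\varphi\colon K\to V/K$ and $\chi\colon L\to V/L$ with
\begin{equation}\label{eq:tangent}
\chi(\xi v)=\xi\varphi(v)\bmod L\qquad\text{for all }\xi\in\cL_1,\ v\in K.
\end{equation}
Since $L=\cL_1K$, the map $\chi$ is determined by $\varphi$. We represent each $\varphi(e_A)$ as a combination of the $e_B$ with $|B|>t$.

First take $\xi=I$ and $\xi=P_i$ in \eqref{eq:tangent}. These show that the class of $\varphi(e_A)$ in $V/L$ lies in the joint eigenspace of the $P_i$ with the same eigenvalues as $e_A$. That eigenspace is zero. So $\varphi(e_A)$ involves only sets of size $t+1$, and $\chi$ vanishes on $K$.

Next take $\xi=x_i$. The vector $x_i\varphi(e_A)$ involves only sets of size $t+2$, so it is zero whenever $x_ie_A\in K$. If $|A|<t$, this holds for all $i$, and as $t+1<n$ we get $\varphi(e_A)=0$. If $|A|=t$, it holds for all $i\in A$, and so
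$$\varphi(e_A)=\sum_{j\notin A}c_{A,j}\,e_{A\cup\{j\}} .$$

Finally, let $|B|=t+1$ and $j\notin B$. By \eqref{eq:tangent}, the coefficient of $e_{B\cup\{j\}}$ in $\chi(e_B)$ equals $c_{B\setminus\{i\},j}$ for every $i\in B$. Any two $t$-subsets of $[n]\setminus\{j\}$ are connected by single exchanges, so $c_{A,j}$ depends only on $j$. The tangent vector is determined by these $n$ numbers.
\end{proof}

\section{Comparisons and open questions}\label{sec:questions}
For each of the extremal values found above, the quantum optimum is already attained by a diagonal operator or a coordinate subspace. The local dimension matters when we ask for all the optimizers:
\begin{itemize}
\item For $q\geq3$, an operator of minimal rank has a single maximal support. For $q=2$ it can have as many as $2^d$, by Example~\ref{ex:small}.
\item The proof of Theorem~\ref{thm:harper}(a) shows for every $q$ that subspaces of $V$ and subsets of the Hamming graph on $Q$ have the same isoperimetric profile. We have made this profile explicit, and classified minimizers, only for $q=2$.
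\end{itemize}

The bound that we obtain in Theorem~\ref{thm:next}(b) is doubly exponential in $d$, and we do not expect it to be close to the truth. For qubits, multiplying $P_1+\cdots+P_{2m}-mI$ by $d-1$ two-site wedges gives examples involving $2d-2+2m$ sites, with $m$ of order $\delta^{-2}$.

\begin{question}
If $q=2$ and $f\in\cL_d$ has rank at most $(2-\delta)2^{n-d}$, does $f$ involve at most $2d+O(\delta^{-2})$ sites?
\end{question}

In the other direction, the end of the proof of Lemma~\ref{lem:forms} shows that a sum of $m$ disjoint monomials has a kernel of dimension $O_{q,d}(q^n/\sqrt m)$. We do not know whether further terms can enlarge the kernel beyond this order. For diagonal operators this is the polynomial Littlewood--Offord problem.

\begin{question}
If $f\in\cL_d$ has $m$ pairwise disjoint supports of size $d$, is $\dim\ker f=O_{q,d}(q^n/\sqrt m)$?
\end{question}

\end{document}
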